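# A short proof of Poletsky's disc formula on almost complex manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof that the envelope of the Poisson functional of an upper semicontinuous function on a smooth almost complex manifold is plurisubharmonic. The earlier proofs in this setting attach large discs to the boundary of a given disc. We attach only small ones, and repeat. Each attachment is one application of Banach's fixed point theorem on the whole unit disc, so nothing has to be glued.

## 1. Introduction

Let $(M,J)$ be a smooth almost complex manifold of real dimension $2n$. As usual $M$ is second countable, and we may assume it connected. Let $\mathbb D\subset\mathbb C$ be the open unit disc, $\mathbb T$ its boundary, and $\sigma$ normalized arc length on $\mathbb T$. We write $\zeta=x+iy$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$.

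A map $v$ from an open subset of $\mathbb C$ to $M$ is *$J$-holomorphic* if $v_x+J(v)v_y=0$. A *disc* is a smooth $J$-holomorphic map defined near $\overline{\mathbb D}$. An upper semicontinuous function $u\colon M\to[-\infty,\infty)$ is *$J$-plurisubharmonic* if $u\circ v$ is subharmonic for every $J$-holomorphic $v$. We count the constant $-\infty$ as subharmonic.

For an upper semicontinuous $f\colon M\to[-\infty,\infty)$, the envelope of the Poisson functional, denoted $EP_f$ in [BK], is
$$
Ef(p)=\inf\Big\{\int_{\mathbb T}f\circ v\,d\sigma\ :\ v\text{ a disc},\ v(0)=p\Big\}.
$$
The operator $E$ is monotone, and constant discs show that $Ef\le f$.

**Theorem 1.** *For every upper semicontinuous $f\colon M\to[-\infty,\infty)$, the function $Ef$ is $J$-plurisubharmonic (possibly identically $-\infty$). It is the largest $J$-plurisubharmonic minorant of $f$.*

### Previous results

For domains in $\mathbb C^n$ the theorem is due to Poletsky [P1, P2] and to Bu and Schachermayer [BS]. Lárusson and Sigurdsson [LS] extended it to a large class of complex manifolds, and Rosay [R1, R2] to all of them. Drinovec Drnovšek and Forstnerič [DF] treated locally irreducible complex spaces. Kuzman [K] proved the almost complex case for $n=2$, using the discs attached to tori in [CST, ST1].

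The general statement is the main theorem of Bertrand and Kuzman [BK]. Theirs is the only approach I know in all dimensions. They attach nearly extremal discs, which may be large, to the boundary of a given disc. This uses approximation by embedded discs, the deformation theory of large discs [ST2], special charts along those discs, Newton iterations with uniformly bounded right inverses, and a nonlinear Cousin problem. Upper semicontinuity of $Ef$ needs a separate argument.

### What is new

The contribution of this paper is a proof that uses none of these tools and treats all dimensions at once. We introduce *small fields* $\gamma$, which assign to each $q\in M$ a small disc $\gamma(q,\cdot)$ centred at $q$. The proof then has three steps.

1. Every germ of a disc belongs to a small field (Section 2).
2. A small field can be attached to an arbitrary disc, even a non-immersed one (Sections 3 and 4). Hence, for continuous $\varphi$, replacing $\varphi$ by the minimum of $\varphi$ and its average over the field does not change $E\varphi$.
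3. Repeating such replacements in all possible ways produces a plurisubharmonic function, which must equal $Ef$ (Section 5).

The key point is that the smallness needed in step 2 does not depend on the disc.

Several ideas are borrowed. Building the plurisubharmonic minorant by repeated averaging goes back to Edgar [E] and is the basis of [BS]. An almost complex version, using all discs, is in [S, Lemma 3.3]. High powers and averaging over rotations are Poletsky's device. Powers of a function of modulus one on part of the circle, and coordinates in which the attached discs are fibres, appear in [BK]. Lemma 2 is the usual Nijenhuis–Woolf argument [NW] followed by a cutoff. The kernel in Lemma 3 is a weighted Cauchy kernel of Berndtsson–Andersson type [BA].

### Classical facts used

Write $\|\cdot\|_p$ for the $L^p$ norm on $\mathbb D$ with respect to area measure $m$. Put $W=W^{1,4}(\mathbb D,\mathbb C^n)$, which embeds continuously in $C(\overline{\mathbb D},\mathbb C^n)$. Besides textbook analysis we use two facts.

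**(F1)** [V, Chapter I]. The Cauchy transform
$$
T\theta(z)=\frac1\pi\int_{\mathbb D}\frac{\theta(\zeta)}{z-\zeta}\,dm(\zeta)
$$
satisfies $\bar\partial T\theta=\theta$. It is bounded from $L^4(\mathbb D)$ to $W^{1,4}(\mathbb D)$, and from $C^{1,1/2}(\overline{\mathbb D})$ to $C^{2,1/2}(\overline{\mathbb D})$.

**(F2)** [MS, Theorem B.4.1]. A continuous map $h\colon\mathbb D\to M$ of class $W^{1,4}_{\rm loc}$ that satisfies $h_x+J(h)h_y=0$ almost everywhere is smooth.

Fix $K>0$ such that $\|\nabla T\theta\|_4\le K\|\theta\|_4$ for all $\theta\in L^4(\mathbb D,\mathbb C^n)$, and put
$$
\kappa=\frac1{4K}.
$$
Fix also a Riemannian metric on $M$ for which $J$ is an isometry. Norms of linear maps are operator norms.

## 2. Small fields

A *small field* is a $C^2$ map $\gamma\colon M\times\overline{\mathbb D}\to M$, also written $\gamma_w(q)=\gamma(q,w)$, such that:

* **(a)** $\gamma_0$ is the identity;
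* **(b)** $\gamma(q,\cdot)$ is $J$-holomorphic on $\mathbb D$ for each $q$;
* **(c)** for all $w\in\overline{\mathbb D}$ and at every point of $M$, the differential $d\gamma_w$ is invertible and $|(d\gamma_w)^{-1}J\,d\gamma_w-J|\le\kappa$.

**Lemma 2.** *Let $v$ be $J$-holomorphic near $0\in\mathbb C$, and let $p=v(0)$. For every sufficiently small $t>0$ there is a small field $\gamma$ with $\gamma(p,w)=v(tw)$ for all $w\in\overline{\mathbb D}$.*

*Proof.* Choose coordinates in which $p=0\in\mathbb C^n$ and $J(0)=i$. Put $T^0\theta=T\theta-(T\theta)(0)$. For $a$ near $0$ in $C^{2,1/2}(\overline{\mathbb D},\mathbb C^n)$, define
$$
F(a)=a+\tfrac12T^0\big((J(a)-i)a_y\big).
$$
By (F1) and the smoothness of $J$, this is a smooth map into the same space. It satisfies
$$
F(a)(0)=a(0),\qquad 2\bar\partial F(a)=a_x+J(a)a_y .
$$
In particular, $a$ is $J$-holomorphic exactly when $F(a)$ is holomorphic.

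Since $F(0)=0$ and $dF(0)$ is the identity, $F$ restricts to a diffeomorphism between two neighbourhoods of $0$. For small $\rho>0$, the map $a_0(w)=v(\rho w)$ lies in the first one. For $q$ in a small neighbourhood $U$ of $0\in\mathbb C^n$, put
$$
a_q=F^{-1}\big(F(a_0)+q\big).
$$
Then $a_q$ is $J$-holomorphic, $a_q(0)=q$, and $(q,w)\mapsto a_q(w)$ is of class $C^2$.

Take $\chi\in C_c^\infty(U)$ with $0\le\chi\le1$ and $\chi(p)=1$. Set $\Gamma(q,w)=a_q(\chi(q)w)$ for $q\in U$, and $\Gamma(q,w)=q$ otherwise. This $C^2$ map satisfies (a) and (b). The maps $\Gamma(\cdot,w)$ equal the identity outside the compact set $\operatorname{supp}\chi$, and they tend to the identity in $C^1$ as $w\to0$. Hence $\gamma(q,w)=\Gamma(q,tw/\rho)$ also satisfies (c) for all small $t$. Finally, $\gamma(p,w)=v(tw)$. ∎

## 3. A contraction lemma

**Lemma 3.** *Let $B\subset\mathbb C^n$ be a closed ball about $0$. Let $A$ and $b$ be Lipschitz maps on $\overline{\mathbb D}\times\overline{\mathbb D}\times B$, with values in $\operatorname{End}_{\mathbb R}(\mathbb C^n)$ and $\mathbb C^n$ respectively, such that*
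$$
|A|\le\kappa,\qquad A(\zeta,0,0)=0,\qquad b(\zeta,0,0)=0 .
$$
*For every $\varepsilon>0$ there is $\delta>0$ with the following property. If $g\colon\mathbb D\to\overline{\mathbb D}$ is measurable and $\|g\|_{12}<\delta$, then the equation*
$$
\bar\partial\xi=A(\zeta,g,\xi)\,\xi_y+b(\zeta,g,\xi) \tag{1}
$$
*has a solution $\xi\in W$ with values in $B$, with $\xi(0)=0$ and $\|\xi\|_\infty<\varepsilon$.*

*Proof.* Let $L>0$ be a Lipschitz constant for $A$ and $b$. Since $L$ may be large, we first construct a right inverse of $\bar\partial$ that is small enough to absorb it.

*Step 1: the right inverse.* For $\tau>0$ put
$$
T_\tau\theta(z)=\frac1\pi\int_{\mathbb D}\frac{e^{2\tau\bar\zeta(z-\zeta)}}{z-\zeta}\,\theta(\zeta)\,dm(\zeta),
\qquad Q\theta=T_\tau\theta-(T_\tau\theta)(0).
$$
The kernel of $T_\tau-T$ is smooth on $\mathbb C^2$ and holomorphic in $z$. Also $1/z\in L^{3/2}_{\rm loc}(\mathbb C)$. So by (F1) and Hölder's inequality, $Q$ maps $L^4$ to $W$, we have $\bar\partial Q\theta=\theta$ and $(Q\theta)(0)=0$, and
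$$
\|Q\theta\|_\infty\le c_\tau\|\theta\|_3,\qquad
\|\nabla Q\theta\|_4\le K\|\theta\|_4+c_\tau\|\theta\|_3 . \tag{2}
$$

Give $L^\infty$ the equivalent norm $[\theta]=\operatorname{ess\,sup}_{\mathbb D}e^{-\tau|\zeta|^2}|\theta(\zeta)|$. The identity
$$
2\operatorname{Re}\big(\bar\zeta(z-\zeta)\big)=|z|^2-|\zeta|^2-|z-\zeta|^2
$$
gives
$$
e^{-\tau|z|^2}|T_\tau\theta(z)|\le\frac{[\theta]}\pi\int_{\mathbb C}\frac{e^{-\tau|s|^2}}{|s|}\,dm(s)=\sqrt{\pi/\tau}\,[\theta].
$$
Applying this at $z$ and at $0$, we get $[Q\theta]\le2\sqrt{\pi/\tau}\,[\theta]$.

Fix $\tau$ so large that $[Q\theta]\le[\theta]/(8L)$ for all $\theta\in L^\infty$. By (2), we can then fix $\lambda>0$ so small that $\lambda\|\nabla Q\theta\|_4\le[\theta]/(8L)$ for all such $\theta$. Give $W$ the equivalent norm
$$
\|\xi\|=[\xi]+\lambda\|\nabla\xi\|_4 .
$$
From now on $c$ denotes various constants depending only on $n,K,L,\tau,\lambda$. We have proved
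$$
\|Q\theta\|\le\frac1{4L}[\theta], \tag{3}
$$
$$
\|Q\theta\|\le\lambda K\|\theta\|_4+c\|\theta\|_3 . \tag{4}
$$
In particular $\|Q\theta\|\le c\|\theta\|_4$.

*Step 2: the fixed point.* Let $r>0$ be so small that $\|\xi\|\le r$ implies $\|\xi\|_\infty<\varepsilon$ and $\xi(\overline{\mathbb D})\subset\operatorname{int}B$. Suppose $\|g\|_{12}<\delta$. On the ball $\{\|\xi\|\le r\}$ of $W$, define
$$
R\xi=Q\big(A(\zeta,g,\xi)\xi_y+b(\zeta,g,\xi)\big).
$$
For $\xi,\eta$ in this ball we have $R\xi-R\eta=Q(\theta_1+\theta_2+\theta_3)$, where
$$
\begin{aligned}
\theta_1&=A(\zeta,g,\xi)\,(\xi-\eta)_y,\\
\theta_2&=\big(A(\zeta,g,\xi)-A(\zeta,g,\eta)\big)\eta_y,\\
\theta_3&=b(\zeta,g,\xi)-b(\zeta,g,\eta).
\end{aligned}
$$

The bound $|A|\le\kappa$ gives $\lambda K\|\theta_1\|_4\le\frac14\|\xi-\eta\|$. Since $|A(\zeta,g,\xi)|\le L(|g|+|\xi|)$ and $\frac13=\frac1{12}+\frac14$, Hölder's inequality gives $\|\theta_1\|_3\le c(\delta+r)\|\xi-\eta\|$. For the other two terms,
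$$
\|\theta_2\|_4\le L\|\xi-\eta\|_\infty\|\nabla\eta\|_4\le cr\|\xi-\eta\|,
\qquad [\theta_3]\le L\|\xi-\eta\| .
$$
Apply (4) to $\theta_1$ and $\theta_2$, and (3) to $\theta_3$. Using also $|b(\zeta,g,0)|\le L|g|$, we obtain
$$
\|R\xi-R\eta\|\le\big(\tfrac12+c(\delta+r)\big)\|\xi-\eta\|,\qquad \|R0\|\le c\delta .
$$

Decrease $r$ so that $cr\le\frac18$. Then choose $\delta$ with $c\delta\le\min\{\frac18,\frac r4\}$. Now $R$ maps the ball to itself and has Lipschitz constant at most $\frac34$. Its fixed point vanishes at $0$ and solves (1). ∎

## 4. Attaching a small field to a disc

**Proposition 4.** *Let $v$ be a disc, $\gamma$ a small field, and $\varepsilon>0$. There is $\delta>0$ with the following property. For every holomorphic $g\colon\mathbb D\to\mathbb D$ with $g(0)=0$ and $\|g\|_{12}<\delta$, there is a smooth $J$-holomorphic map $h\colon\mathbb D\to M$ with $h(0)=v(0)$ and*
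$$
\operatorname{dist}\big(h(\zeta),\gamma(v(\zeta),g(\zeta))\big)<\varepsilon\qquad\text{for all }\zeta\in\mathbb D .
$$

*Proof.* The Hermitian bundle $v^*TM$ over $\overline{\mathbb D}$ is trivial. So there are linear isometries $e(\zeta)\colon\mathbb C^n\to T_{v(\zeta)}M$, smooth in $\zeta$, with $Je=e\,i$. For $\zeta,w\in\overline{\mathbb D}$ and $X$ in a small closed ball $B\subset\mathbb C^n$ about $0$, put
$$
\Phi(\zeta,w,X)=\gamma\big(\exp_{v(\zeta)}(e(\zeta)X),\,w\big).
$$
Write $\Phi_w$ and $\Phi_X$ for the real partial differentials, and $\Phi_x,\Phi_y$ for the partial derivatives in $\zeta=x+iy$.

At $X=0$ we have $\Phi_X=d\gamma_w\circ e$, which is invertible. By compactness, $\Phi_X$ is invertible everywhere once $B$ is small enough. With $J$ evaluated at $\Phi$, define
$$
A=\tfrac12\big(i-\Phi_X^{-1}J\Phi_X\big),\qquad b=-\tfrac12\Phi_X^{-1}(\Phi_x+J\Phi_y).
$$
These maps are $C^1$ on a compact convex set, hence Lipschitz. Since $\Phi(\zeta,0,0)=v(\zeta)$ is $J$-holomorphic, $b(\zeta,0,0)=0$. Moreover,
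$$
A(\zeta,w,0)=\tfrac12\,e^{-1}\big(J-(d\gamma_w)^{-1}J\,d\gamma_w\big)e .
$$
This vanishes at $w=0$ by (a), and has norm at most $\kappa/2$ by (c). After shrinking $B$ we have $|A|\le\kappa$, so Lemma 3 applies.

For $\delta$ small, let $\xi$ be the solution of (1) given by that lemma, and put
$$
h(\zeta)=\Phi(\zeta,g(\zeta),\xi(\zeta)).
$$
This map is continuous and of class $W^{1,4}_{\rm loc}$ on $\mathbb D$. By the chain rule, almost everywhere,
$$
h_x+Jh_y=(\Phi_x+J\Phi_y)+(\Phi_wg_x+J\Phi_wg_y)+(\Phi_X\xi_x+J\Phi_X\xi_y).
$$
By (b) we have $J\Phi_w=\Phi_w\,i$. So the middle bracket equals $\Phi_w(g_x+ig_y)=0$, and the derivatives of $g$ drop out. What remains is
$$
h_x+Jh_y=2\Phi_X\big(\bar\partial\xi-A\xi_y-b\big)=0 .
$$

By (F2), $h$ is smooth. Also $h(0)=\Phi(0,0,0)=v(0)$. Finally, $\Phi(\zeta,g(\zeta),0)=\gamma(v(\zeta),g(\zeta))$ and $\Phi$ is uniformly continuous. The distance estimate follows, because Lemma 3 makes $\|\xi\|_\infty$ as small as we wish. ∎

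For a small field $\gamma$ and a continuous function $\varphi\colon M\to\mathbb R$, define the continuous function
$$
S_\gamma\varphi(q)=\min\Big\{\varphi(q),\ \int_{\mathbb T}\varphi(\gamma(q,w))\,d\sigma(w)\Big\}.
$$
The operator $S_\gamma$ is monotone, and $S_\gamma\varphi\le\varphi$.

**Corollary 5.** $E(S_\gamma\varphi)=E\varphi$.

*Proof.* Since $S_\gamma\varphi\le\varphi$, it suffices to show that every disc $v$ satisfies
$$
E\varphi(v(0))\le\int_{\mathbb T}(S_\gamma\varphi)\circ v\,d\sigma . \tag{5}
$$
Define a continuous function on $\overline{\mathbb D}\times[0,1]$ by
$$
H(\zeta,t)=\int_{\mathbb T}\varphi\big(\gamma(v(\zeta),t\alpha)\big)\,d\sigma(\alpha),
$$
and let $I=\{\zeta\in\mathbb T:H(\zeta,1)<H(\zeta,0)\}$. Then $(S_\gamma\varphi)\circ v$ equals $H(\cdot,1)$ on $I$ and $H(\cdot,0)$ on $\mathbb T\setminus I$.

Let $\omega$ be the Poisson integral of the indicator function of $\mathbb T\setminus I$, and let $\omega^*$ be a harmonic conjugate. Put
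$$
g(\zeta)=\zeta\exp\big(-\omega(\zeta)-i\omega^*(\zeta)\big).
$$
Then $g$ is holomorphic and $|g(\zeta)|\le|\zeta|$. The radial limit of $|g|$ is $1$ almost everywhere on $I$, and $\exp(-1)$ almost everywhere on $\mathbb T\setminus I$.

Fix $\varepsilon>0$. We have $\|g^N\|_{12}\to0$ as $N\to\infty$. So for all large $N$, Proposition 4 applies to $\alpha g^N$ for every $\alpha\in\mathbb T$. Since $\varphi$ is uniformly continuous near the compact set $\gamma(v(\overline{\mathbb D})\times\overline{\mathbb D})$, we obtain a $J$-holomorphic map $h=h_{N,\alpha}$ with $h(0)=v(0)$ and
$$
\varphi(h(\zeta))\le\varphi\big(\gamma(v(\zeta),\alpha g(\zeta)^N)\big)+\varepsilon\qquad(\zeta\in\mathbb D).
$$
For $0<s<1$, the map $\zeta\mapsto h(s\zeta)$ is a disc centred at $v(0)$. Therefore
$$
E\varphi(v(0))\le\int_{\mathbb T}\varphi\big(\gamma(v(s\zeta),\alpha g(s\zeta)^N)\big)\,d\sigma(\zeta)+\varepsilon .
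$$
Average this inequality over $\alpha\in\mathbb T$. By Fubini's theorem and the rotation invariance of $\sigma$,
$$
E\varphi(v(0))\le\int_{\mathbb T}H\big(s\zeta,|g(s\zeta)|^N\big)\,d\sigma(\zeta)+\varepsilon .
$$
Let $s\to1$ and then $N\to\infty$. By bounded convergence, the integral tends to
$$
\int_IH(\zeta,1)\,d\sigma+\int_{\mathbb T\setminus I}H(\zeta,0)\,d\sigma=\int_{\mathbb T}(S_\gamma\varphi)\circ v\,d\sigma .
$$
Letting $\varepsilon\to0$ proves (5). ∎

## 5. Proof of Theorem 1

Let $\mathcal G$ be the set of all functions
$$
\psi=S_{\gamma_k}\cdots S_{\gamma_1}\varphi,
$$
where $k\ge0$, the $\gamma_j$ are small fields, and $\varphi\colon M\to\mathbb R$ is continuous with $\varphi\ge f$. Put $u=\inf_{\psi\in\mathcal G}\psi$.

As an infimum of continuous functions, $u$ is upper semicontinuous. Since $f$ is upper semicontinuous, it is the infimum of its continuous majorants, so $u\le f$. For $\psi$ as above, Corollary 5 applied $k$ times gives $Ef\le E\varphi=E\psi\le\psi$. Hence
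$$
Ef\le u\le f. \tag{6}
$$

*The function $u$ is the limit of a decreasing sequence in $\mathcal G$.* Any two members of $\mathcal G$ have a common minorant in $\mathcal G$. Indeed, if $S$ and $S'$ are finite compositions of operators $S_\gamma$, then $SS'\min\{\varphi,\varphi'\}$ lies below both $S\varphi$ and $S'\varphi'$.

For each rational $t$, the set $\{u<t\}$ is the union of the open sets $\{\psi<t\}$ with $\psi\in\mathcal G$. By second countability, it is the union of countably many of them. So $u$ is the infimum of a countable subset of $\mathcal G$. Taking successive common minorants gives $\psi_j\in\mathcal G$ with $\psi_j\downarrow u$.

*The function $u$ is $J$-plurisubharmonic.* Let $\gamma$ be a small field and $p\in M$. Since $S_\gamma\psi_j\in\mathcal G$,
$$
u(p)\le S_\gamma\psi_j(p)\le\int_{\mathbb T}\psi_j(\gamma(p,w))\,d\sigma(w).
$$
By monotone convergence,
$$
u(p)\le\int_{\mathbb T}u(\gamma(p,w))\,d\sigma(w).
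$$
Now let $v$ be $J$-holomorphic near a point $\zeta_0$. Applying Lemma 2 to $v(\zeta_0+\cdot)$, we get
$$
u(v(\zeta_0))\le\int_{\mathbb T}u(v(\zeta_0+tw))\,d\sigma(w)
$$
for all sufficiently small $t>0$. So the upper semicontinuous function $u\circ v$ has the local submean property, and is therefore subharmonic.

*Conclusion.* Let $u'$ be any $J$-plurisubharmonic minorant of $f$. For every disc $v$,
$$
u'(v(0))\le\int_{\mathbb T}u'\circ v\,d\sigma\le\int_{\mathbb T}f\circ v\,d\sigma .
$$
Thus $u'\le Ef$. Taking $u'=u$ and using (6), we find $Ef=u$. So $Ef$ is $J$-plurisubharmonic, and it is the largest such minorant of $f$. ∎

**Remark (why the fields are small).** For $g=\zeta^N$, the coefficient $A(\zeta,g,0)$ tends to $0$ in every $L^p$ with $p<\infty$, but in general not uniformly. The norm of a multiplication operator on $L^p$ is the supremum norm of the multiplier. So taking $N$ large does not by itself make the first-order term on the right of (1) a small perturbation. Condition (c) does, with a constant $\kappa$ independent of $v$, and this is what allows the attachments to be repeated.

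The same issue arises for large discs. In the arXiv version of [BK], the proof of Lemma 6 treats it by bounding $L^{2p}$ norms by $L^p$ norms on a bounded domain, although that inequality holds only in the opposite direction. The present proof does not depend on that step.
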